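\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cO{{\mathcal O}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fP{{\mathfrak P}}
\newcommand\fr{{\mathfrak r}}
\newcommand\half{[\tfrac12]}
\newcommand\pt{\mathrm{pt}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\cone}{cone}
\numberwithin{equation}{section}

\begin{document}

\title{An Integral $G$-Signature Theorem for Locally Linear Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
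\subjclass[2020]{Primary 19K56; Secondary 19K35, 19L47, 57R67, 57S17}
\keywords{$G$-signature, equivariant $K$-homology, Lipschitz manifold,
localization, Wall realization}

\begin{abstract}
For an arbitrary finite group $G$, we express the equivariant $K$-homology
class of the signature operator, localized at any prime ideal of $R(G)$, in
terms of a fixed set, and we recover all of its torsion from non-equivariant
classes. This removes the loss of torsion from Rosenberg's refinement of the
$G$-Signature Theorem. We also settle his question about locally linear
Lipschitz actions. The localized class factors through the signature class of
the fixed set for all such actions if and only if the prime has residual
characteristic other than $2$ or has trivial support.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that a finite group $G$ acts on a closed oriented manifold $M^n$
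without changing its orientation. The signature operator then has a class
$[D_M]$ in $K^G_n(M)$, a finitely generated module over the representation
ring $R(G)$. For a smooth action, the fixed point formula of Atiyah and Singer
(\cite{AS3}, \S6) evaluates the indices of the twisted signature operators.
These do not see the torsion in $[D_M]$, which can distinguish homotopy
equivalent lens spaces \cite{RW2}.

Rosenberg \cite{Ro} recovered part of the torsion by localizing at a prime
ideal $\fp$ of $R(G)$. Such an ideal is supported on a cyclic subgroup $H$.
For abelian $G$ he showed that $[D_M]_\fp$ is the Kasparov product of the
signature class of $F=M^H$ with a class built from the normal bundle
(\cite{Ro}, Theorem 3.7 and Proposition 3.8). Three difficulties remained.
General groups were treated by restriction to cyclic subgroups, which kills
torsion. More torsion was lost in passing to non-equivariant classes at primes
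dividing $|G|$. Finally, the proof needs a normal vector bundle, and he asked
whether the product decomposition survives for locally linear Lipschitz
actions (\cite{Ro}, Question 5.1).

Banagl, Leichtnam and Piazza \cite{BLP} have since adapted this method to Witt
spaces. They still assume a normal vector bundle, and their formula is a
numerical one for $\Sign(g,M)$. For non-smooth actions there are also the
Atiyah--Singer classes of Cappell and Weinberger \cite{CW}, the classes with
$2$ inverted of Cappell, Shaneson and Weinberger \cite{CSW}, and the
equivariant $L$-classes of Banagl \cite{Ba}. We know of no earlier answer to
Rosenberg's question.

Our purpose is to deal with all three difficulties. Let $C$ be the centralizer
of $H$ and $p$ the residual characteristic of $\fp$. We show that $[D_M]_\fp$
can be recovered exactly from its restriction to $C$, and that
\begin{equation}\label{eq:main}
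\Res^G_C[D_M]=i_*\bigl(\cE\cap[D_F]\bigr)
\end{equation}
after localization, where $i$ is the inclusion of $F$ and $\cE$ is a normal
class (Theorem \ref{thm:main}). This holds for all smooth actions, and for all
locally linear Lipschitz actions if $p\ne2$. The right side is detected,
torsion included, by non-equivariant classes on finite approximations to a
Borel construction on $F$ (Theorem \ref{thm:torsion}).

The exception at $2$ cannot be removed. For \emph{every} $G$ and every $\fp$
with $p=2$ and $H\ne1$, there are locally linear PL actions for which
\eqref{eq:main} fails, even if $\cE$ may be an arbitrary Kasparov class. If
$|C|$ is odd, the formula can be repaired by multiplying by a power of $2$,
but the power needed is unbounded. If $|C|$ is even, there are actions for
which no nonzero multiple repairs it (Theorem \ref{thm:counter}). We do not
determine the best power of $2$ in the first case.

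\section{The Lipschitz signature class}\label{sec:lip}

By a \emph{$G$-manifold} we mean a Lipschitz manifold with a Lipschitz action
of $G$ that is locally linear. That is, each point $x$ has a $G_x$-invariant
neighborhood which is equivariantly bi-Lipschitz homeomorphic to an open
subset of an orthogonal representation of $G_x$. Smooth actions qualify, as do
PL actions with PL linear charts. The word ``oriented'' includes invariance of
the orientation. A closed $G$-manifold is a compact $G$-ENR \cite{Ja}. It is
therefore an equivariant retract of a finite $G$-CW complex, and its
equivariant $K$-groups are finitely generated.

As in \cite{Ro}, we write $KK^G_*(X,Y)$ for $KK^G_*(C_0(X),C_0(Y))$. Thus
$K$-theory has compact supports and $K$-homology is locally finite. Degrees
are read modulo $2$.

Teleman \cite{Te} and Hilsum \cite{Hi1}, \cite{Hi2} constructed the Lipschitz
signature operator and its Kasparov class; the equivariant theory is in
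\cite{RoW} and \cite{RW1}. We use the following facts from these papers. Every
oriented $G$-manifold $M^n$ has a class $[D_M]\in K^G_n(M)$, and:
\begin{enumerate}
\item[(S1)] The class is preserved by oriented equivariant locally
bi-Lipschitz homeomorphisms, by restriction to subgroups and to invariant open
sets, and by inflation from a quotient group. It changes sign with the
orientation.
\item[(S2)] For a smooth action it is the class of the usual signature
operator.
\item[(S3)] If $M$ is closed and $4\mid n$, its index is the equivariant
signature $\Sign(G,M)\in R(G)$ of the intersection form.
\end{enumerate}

That signature classes give orientations away from $2$ is due to Sullivan for
the trivial group, and is a theme of \cite{MR} and \cite{RoW} for groups of
odd order. We prove the version we need.

\begin{thm}[Duality, cf.\ \cite{MR}, \cite{RoW}]\label{thm:duality}
Let $P$ have odd order and let $Z$ be a closed oriented $P$-manifold. Then cap
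product with $[D_Z]$ is an isomorphism $K_P^*(Z)\half\to K^P_*(Z)\half$.
\end{thm}

\begin{proof}
Invert $2$ throughout. For an invariant open set $U\subseteq Z$, cap product
gives a map
\[ d_U\colon K_P^*(U)\to \varinjlim K^P_*(A), \]
where $A$ runs over the compact invariant subsets of $U$. Both sides commute
with directed unions, and the maps $d_U$ commute up to sign with the
Mayer--Vietoris sequences. Cover $Z$ by finitely many sets $P\times_LO$, with
$O$ open in a representation $T$ of a subgroup $L$. By induction on the number
of these sets, and by (S1), it suffices to treat $L$-invariant open subsets of
$O$, working $L$-equivariantly.

Call such a subset elementary if it is a finite disjoint union of bounded
convex open sets permuted by $L$. Intersections of elementary sets are
elementary, and every invariant open subset of $O$ is a union of elementary
sets. We are thus reduced to a single convex set, with $L$ replaced by its
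stabilizer. This set contains a fixed point, and the inclusion of a small ball
about that point induces isomorphisms on both sides. By (S2), it remains to
show that pairing with the smooth class $[D_T]$ is an isomorphism
$K_L^*(T)\half\to R(L)\half$.

Since $|L|$ is odd, $T=\bR^j\oplus T_c$ with $\bR^j$ trivial and $T_c$
complex. The signature operator is the spin$^c$ Dirac operator twisted by the
dual spinors (\cite{LM}, \S II.6). Its value on the Thom class is therefore
$\pm2^{\lfloor j/2\rfloor}\Lambda T_c$, up to a one-dimensional character. The
character values of $\Lambda T_c$ are products of numbers $1+\zeta$, with
$\zeta$ a root of unity of odd order. Each such number is $2$ or an algebraic
unit. So $\Lambda T_c$ lies in no maximal ideal of $R(L)\half$, and is
invertible.
\end{proof}

\section{Localization and the normal class}\label{sec:loc}

Fix a prime ideal $\fp$ of $R(G)$, of residual characteristic $p\ge0$, and put
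$\cA=\bZ[e^{2\pi i/|G|}]$. By \cite{Se1}, \S3, there are a prime $\fP$ of
$\cA$ over $p$ and an element $g\in G$, of order not divisible by $p$, such
that
\[ \fp=\{\chi\in R(G):\chi(g)\in\fP\}. \]
The group $H=\langle g\rangle$ is the \emph{support} of $\fp$. Let $C=C_G(H)$,
let $P$ be a Sylow $p$-subgroup of $C$ (trivial if $p=0$), and let
$Q=H\times P\subseteq C$.

The same formula defines a prime $\fp_L$ of $R(L)$ for each subgroup $L$
containing $g$. A subscript $\fp$ on an $L$-equivariant group will mean
localization at $\fp_L$. Note that $|H|$ and $|C:Q|$ lie outside $\fP$. So
does $1-\zeta$ when $\zeta^{|H|}=1\ne\zeta$, since it divides $|H|$.

The first lemma is a variant of Brauer induction. A comparable passage to
centralizers, with complex coefficients, occurs in \cite{EG}.

\begin{lem}\label{lem:ind}
Let $s\in R(Q)\setminus\fp_Q$. There is a one-dimensional character $\chi$ of
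$Q/P$ such that $a=\Ind_Q^G(\chi s)\notin\fp$. If $x\in K^G_*(X)$ and
$s\Res^G_Qx=y$, then
\begin{equation}\label{eq:recover}
x=a^{-1}\Ind_Q^G(\chi y)\qquad\text{in }K^G_*(X)_\fp.
\end{equation}
In particular, restriction from $G$ to $Q$, and hence to $C$, is injective
after localization. The same holds in $K$-theory.
\end{lem}

\begin{proof}
Let $\phi=\sum_\chi\overline{\chi(g)}\,\chi$, summed over the characters of
$Q/P\cong H$. On $H$, this function is $|H|$ at $g$ and zero elsewhere. A
conjugate of $g$ that lies in $Q$ must lie in $H$, because of its order. The
formula for induced characters thus gives
\[ \sum_\chi\overline{\chi(g)}\,\Ind_Q^G(\chi s)(g)
=\Ind_Q^G(\phi s)(g)=|H|\,|C:Q|\,s(g)\notin\fP. \]
Some term on the left therefore lies outside $\fP$. Frobenius reciprocity
gives $\Ind_Q^G(\chi y)=ax$, and the rest follows.
\end{proof}

From now on $M^n$ is a closed oriented $G$-manifold, and
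$i\colon F=M^H\to M$ is the inclusion.

\begin{lem}[cf.\ \cite{Se2}, \cite{RW1}]\label{lem:loc}
Let $H\subseteq L\subseteq C$, and let $U$ be an $L$-invariant open
neighborhood of $F$. Then $K^L_*(F)_\fp\to K^L_*(U)_\fp$ is an isomorphism. So
is $K_L^*(M\times X)_\fp\to K_L^*(F\times X)_\fp$, for any compact $L$-space
$X$.
\end{lem}

\begin{proof}
Embed $M$ equivariantly in a unitary representation $W$, and let $W'$ be the
orthogonal complement of $W^H$. Then $M\setminus F$ maps $L$-equivariantly to
the sphere $S(W')$. The class $\lambda_{-1}W'$ vanishes in $K^0_L(S(W'))$, so
it annihilates the $K$-groups of $U\setminus F$ and of
$(M\setminus F)\times X$. Its value at $g$ is a product of factors
$1-\zeta\notin\fP$. Now use the long exact sequences.
\end{proof}

We may therefore define
\[ \delta(M)\in K^C_n(F)_\fp\qquad\text{by}\qquad
i_*\delta(M)=\Res^G_C[D_M]. \]
By (S1) and Lemma \ref{lem:loc}, this class depends only on a neighborhood of
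$F$. By \eqref{eq:recover}, it determines $[D_M]_\fp$.

The set $F$ is a closed $C$-manifold. Its components have even codimension,
because $g$ preserves orientation, but it need not have an invariant
orientation. Let $\pi\colon Z\to F$ be its orientation cover, with deck
involution $\iota$. Then $Z$ is an oriented $C$-manifold on which $H$ acts
trivially, and $\iota_*[D_Z]=-[D_Z]$.

Say that $x\in K^C_n(F)_\fp$ \emph{splits} if $x=\kappa\otimes_Z[D_Z]$ for
some $\kappa\in KK^C_0(F,Z)_\fp$. If $F$ is oriented, then $Z=F\sqcup-F$, and
the condition is that $x=\kappa\otimes_F[D_F]$ for some
$\kappa\in KK^C_0(F,F)_\fp$. For abelian $G$ we have $C=G$, and Question 5.1
of \cite{Ro} asks whether $\delta(M)$ splits.

Let $K_C^*(F;w)$ be the $(-1)$-eigenspace of $\iota^*$ on
$K_C^*(Z)_\fp\half$. For $e$ in this group, put
\[ e\cap[D_F]=\tfrac12\pi_*\bigl(e\cap[D_Z]\bigr). \]
This is a Kasparov product with $[D_Z]$. It is the usual cap product when $F$
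is oriented. Inverting $2$ has no effect unless $p=2$.

\begin{prop}\label{prop:duality}
Suppose that $|P|$ is odd. For any closed $C$-manifold $F$ on which $H$ acts
trivially, the map $e\mapsto e\cap[D_F]$ is an isomorphism from $K_C^*(F;w)$
to $K^C_*(F)_\fp\half$. Moreover $\frac12\pi_*\pi^!$ is the identity on the
latter group, where $\pi^!$ is the transfer.
\end{prop}

\begin{proof}
The $Q$-equivariant $K$-groups of $Z$ are the $P$-equivariant ones tensored
with $R(H)$. By Theorem \ref{thm:duality}, cap product with $[D_Z]$ is thus an
isomorphism $Q$-equivariantly, once $2$ is inverted. It commutes with
$\Res^C_Q$ and $\Ind_Q^C$. The composite $\Ind_Q^C\Res^C_Q$ is multiplication
by $\Ind_Q^C1$, whose value at $g$ is $|C:Q|\notin\fP$. After localization at
$\fp_C$, the $C$-equivariant cap product is therefore a retract of an
isomorphism, hence an isomorphism. It carries $K_C^*(F;w)$ onto the
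$\iota_*$-invariant part of $K^C_*(Z)_\fp\half$.

We have $\pi^!\pi_*=1+\iota_*$ and $\pi_*\pi^!=1+\ell$, where $\ell$ is the
complexified orientation line bundle of $F$. Both claims will follow if
$\ell=1$ in $K_C^0(F)_\fp\half$. Since $\ell^2=1$, the element $(1-\ell)/2$ is
idempotent. The isotropy groups in $Q$ act trivially on the fibers of $\ell$,
because $H$ acts trivially on $Z$ and $|P|$ is odd. So $\ell$ descends to
$F/Q$, and $1-\ell$ is nilpotent in $K_Q^0(F)$. The idempotent therefore
restricts to zero on $Q$. It vanishes by Lemma \ref{lem:ind}, applied to the
group $C$.
\end{proof}

For an oriented Euclidean bundle $\nu$ of even rank, let $\Lambda^\pm\nu$ be
the eigenbundles of the complex volume element acting on the complexified
Clifford bundle of $\nu$.

\begin{thm}\label{thm:main}
Let $G$ be any finite group, $\fp$ any prime ideal of $R(G)$, and $M$ a closed
oriented $G$-manifold. Then $[D_M]_\fp$ is obtained from $\delta(M)$ by
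\eqref{eq:recover}, and $\delta(M)$ is given as follows.
\begin{enumerate}
\item[(a)] If $p\ne2$, there is a unique $\cE\in K^0_C(F;w)$ with
$\delta(M)=\cE\cap[D_F]$. This normal class depends only on a neighborhood of
$F$ in $M$. In particular, $\delta(M)$ splits.
\item[(b)] If $p=2$ and $|C|$ is odd, the same holds after inverting $2$. In
particular, $2^k\delta(M)$ splits for some $k$.
\item[(c)] If the action is smooth and $\nu$ is the normal bundle of $F$, then
for every $p$ we have $\delta(M)=\cE\cap[D_F]$, where
\[ \cE=\frac{\Lambda^+\nu-\Lambda^-\nu}{\lambda_{-1}(\nu\otimes\bC)}. \]
For $p\ne2$ this class is formed on $Z$. For $p=2$, the manifold $F$ is
oriented, $\cE\in K^0_C(F)_\fp$, and $2$ is not inverted.
\end{enumerate}
\end{thm}

\begin{proof}
In (a) and (b), $|P|$ is odd, so Proposition \ref{prop:duality} applies. The
class $\cE$ is local because $\delta(M)$ is.

For (c) we use the symbol argument of \cite{ASe1}. Kasparov's isomorphism
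$K_C^*(T^*M)\cong K^C_*(M)$ takes the symbol $\sigma(D)$ of an elliptic
operator to $[D]$, and takes the Gysin map $i_!$ to $i_*$ \cite{Ka}. The
composite $i^*i_!$ is multiplication by $\lambda_{-1}(\nu\otimes\bC)$. This
class is invertible at $\fp$, by the Thom isomorphism and Segal's localization
theorem, since $H$ fixes no nonzero vector of $\nu$. Hence $\delta(M)$
corresponds to $i^*\sigma(D_M)/\lambda_{-1}(\nu\otimes\bC)$.

Pull back to $Z$, where $\nu$ is oriented. The Clifford bundle of $M$ becomes
the product of those of $Z$ and $\nu$, and the complex volume elements
multiply. As $\nu$ has even rank, its volume element commutes with the
Clifford algebra of $Z$. Decomposing under this element gives
\[ \pi^*i^*\sigma(D_M)=(\Lambda^+\nu-\Lambda^-\nu)\,\sigma(D_Z). \]
Thus $\pi^!\delta(M)=\cE\cap[D_Z]$. Also $\iota^*\cE=-\cE$, since $\iota$
interchanges $\Lambda^+\nu$ and $\Lambda^-\nu$. For $p\ne2$, apply
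$\frac12\pi_*$ and Proposition \ref{prop:duality}.

For $p=2$, the order of $g$ is odd. So $\nu$ is a sum of subbundles on which
$g$ rotates through angles $\theta\in(0,\pi)$, and
$(g-\cos\theta)/\sin\theta$ defines a $C$-invariant complex structure on each.
This orients $F$, and we restrict the formula for $\pi^!\delta(M)$ to the
corresponding sheet of $Z$.
\end{proof}

Without a normal bundle, $\cE$ is still the index of a family of signature
operators, namely those along the fibers of $M\times Z\to Z$, suitably
twisted. This is our answer to the second half of Rosenberg's question, which
asks how the normal term is to be computed.

\begin{prop}\label{prop:family}
Let $p\ne2$. There is a class $\Theta\in K^n_C(M\times Z)_\fp$, constructed
from $[D_Z]$ and the inclusion $i$ alone, such that
$\cE=\Theta\otimes_M[D_M]$.
\end{prop}

\begin{proof}
Let $d=\frac12(\mathrm{id},\pi)_*[D_Z]\in K^C_n(Z\times F)_\fp$, so that
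$e\cap[D_F]=e\otimes_Zd$. For a finite $C/H$-CW complex $X$, product with $d$
over $Z$ maps the $(-1)$-eigenspace of $\iota^*$ on $K_C^*(X\times Z)_\fp$ to
$KK^C_*(F,X)_\fp$. This is a map of cohomology theories in $X$. When $X$ is an
orbit, it is the isomorphism of Proposition \ref{prop:duality} for
$X\times F$. So it is an isomorphism for all finite $X$, and for their retract
$X=F$.

Let $\Theta_0\in K^n_C(F\times Z)_\fp$ be the class sent to the identity of
$F$. Then
\[ (\Theta_0\otimes_F\delta(M))\otimes_Zd
=\pm(\Theta_0\otimes_Zd)\otimes_F\delta(M)=\pm\delta(M), \]
with a sign depending only on $n$. Hence $\cE=\pm\Theta_0\otimes_F\delta(M)$.
Take $\Theta$ to be the unique extension of $\pm\Theta_0$ to $M\times Z$ given
by Lemma \ref{lem:loc}.
\end{proof}

\section{Recovering the torsion}\label{sec:torsion}

Now let $\fp$ be maximal, so that $p>0$. The class $[D_F]$ in Theorem
\ref{thm:main} is still equivariant, and forgetting the action of $P$ loses
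information. This is visible in the free actions of \cite{Ro}, Theorem 3.10.
We shall keep the information by enlarging $F$.

The ring $\cO=R(H)_\fp$ is a localization of the ring of $|H|$-th cyclotomic
integers, and is a discrete valuation ring with finite residue field. The
augmentation ideal of $R(P)$ is nilpotent modulo $p$, so $R(P)\otimes\cO$ is
local. Consequently
\[ K^Q_*(F)_\fp=K^P_*(F)\otimes\cO. \]
Let $S$ be a closed spin$^c$ manifold with a free $P$-action preserving the
spin$^c$ structure, and let $[S]$ be its Dirac class. Put
$F_S=(F\times S)/P$. Exterior product with $[S]$ defines
\[ b_S\colon K^P_*(F)\otimes\cO\longrightarrow K^P_*(F\times S)\otimes\cO
\cong K_*(F_S)\otimes\cO. \]
The next lemma is a form of the Atiyah--Segal completion theorem \cite{ASe2},
from which the idea of its proof is taken.

\begin{lem}\label{lem:borel}
Given finitely many nonzero elements of $K^P_*(F)\otimes\cO$, there is an $S$
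such that $b_S$ kills none of them.
\end{lem}

\begin{proof}
Let $S_0$ be the manifold of complete flags in a faithful unitary
representation of $P$, with tautological line bundles $\xi_1,\dots,\xi_r$. Its
equivariant Todd genus is $1$, so $x\mapsto x\times[S_0]$ is split injective.

We define $S_j$ inductively as the unit sphere bundle of
$\xi_j^{\oplus k}$ over $S_{j-1}$, for a large $k$ depending on $j$. It has
the boundary spin$^c$ structure. Put $N=K^P_*(F\times S_{j-1})\otimes\cO$. In
the Gysin sequence of this sphere bundle, the map leaving $N$ sends
$x\times[S_{j-1}]$ to $\pm x\times[S_j]$, and its kernel is $(1-\xi_j)^kN$.

The bundle $\xi_j^{|P|}$ descends to $S_0/P$, so $\xi_j^{|P|}-1$ is nilpotent.
This element is congruent to $(\xi_j-1)^{|P|}$ modulo $p$. Hence some power of
$1-\xi_j$ is divisible by $p$. Since $N$ is finitely generated over $\cO$, we
get $\bigcap_k(1-\xi_j)^kN=0$. So for large $k$ the given elements remain
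nonzero on $F\times S_j$.

An element of $P$ fixing a point of $S_r$ acts trivially on $r$ lines that
span a faithful representation. Thus $P$ acts freely on $S=S_r$.
\end{proof}

\begin{thm}\label{thm:torsion}
Let $G$ be any finite group, $\fp$ a maximal ideal of $R(G)$, and $M$ a closed
oriented $G$-manifold. The maps
\[ b_S\circ i_*^{-1}\circ\Res^G_Q\colon
K^G_*(M)_\fp\longrightarrow K_*(F_S)\otimes\cO \]
are jointly injective, and a single one of them is injective on the torsion
subgroup. If $p\ne2$, or if the action is smooth, the image of $[D_M]$ is
\[ \cE_S\cap b_S[D_F], \]
where $\cE_S$ is the non-equivariant class obtained from $\cE$ by pulling back
and dividing by $P$. For a smooth action and odd $p$, this image is a unit
multiple of $\cE_S\cap[D_{F_S}]$, by a unit depending only on $S$.
\end{thm}

\begin{proof}
The map $i_*^{-1}\Res^G_Q$ is injective by Lemmas \ref{lem:ind} and
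\ref{lem:loc}. The torsion subgroup of $K^P_*(F)\otimes\cO$ is finite. The
first assertion thus follows from Lemma \ref{lem:borel}. The second follows
from Theorem \ref{thm:main}, since $b_S$ commutes with cap products. When $F$
is not oriented, the formulas are read on its orientation cover, as before.

For the last assertion, $[D_S]$ is $[S]$ twisted by a bundle whose rank is a
power of $2$. That bundle is a unit of $K^0(S/P)\half$. Finally,
$[D_{Z\times S}]$ is $[D_Z]\times[D_S]$, up to a factor of $2$ when both
dimensions are odd \cite{RW2}.
\end{proof}

An element of an $R(G)$-module is determined by its localizations at maximal
ideals. So these non-equivariant classes determine $[D_M]\in K^G_n(M)$
exactly.

\section{Failure of the splitting at $2$}\label{sec:two}

The obstruction is one of divisibility. The sphere $S^{2m}$ has a trivial
spinor bundle of rank $2^m$, so
\begin{equation}\label{eq:sphere}
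[D_{S^{2m}}]=2^m[S^{2m}]
\end{equation}
(compare \cite{RW2}). Surgery theory, on the other hand, supplies equivariant
signatures that are divisible only by $4$.

We use two published results. First, let $\Gamma$ be a finite cyclic group and
$\chi$ a one-dimensional character. If $4\mid n$, then $4(\chi+\bar\chi)$ is
the multisignature of an element of $L^s_n(\bZ\Gamma)$. See \cite{Wa}, \S13A,
and \cite{HT}; the calculation is restated in \cite{MW}, Theorem 2.1.

Second, we use Wall realization (\cite{Wa}, Theorem 5.8 and its proof). Let
$X^{n-1}$ be a compact connected oriented PL manifold with fundamental group
$\Gamma$, where $n\ge6$ is even, and let $\lambda$ be a form representing an
element of $L^s_n(\bZ\Gamma)$. One can attach handles of index $n/2$ to
$X\times[0,1]$, along null-homotopic spheres in the interior of $X\times1$,
so that the new homology classes have equivariant intersection form $\lambda$.
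The new end $X'$ has a simple homotopy equivalence to $X$ that is the identity
on the boundary.

Combining realization with coning is a familiar way to build PL actions;
compare \cite{BP} and \cite{CW}. We give the details needed here.

\begin{prop}\label{prop:construct}
Let $\Gamma\ne1$ be cyclic, $\chi$ a faithful one-dimensional character, $V$ a
unitary representation of $\Gamma$, and $m\ge1$. There is a closed connected
oriented locally linear PL $\Gamma$-manifold $M_0$, of dimension divisible by
$4$, such that
\[ \Sign(\Gamma,M_0)=4(\chi+\bar\chi),\qquad
M_0^K\cong S(V^K\oplus\bR^{2m+1})\quad\text{for }1\ne K\subseteq\Gamma. \]
The homeomorphisms are $\Gamma$-equivariant and bi-Lipschitz.
\end{prop}

\begin{proof}
Choose $d\ge3$ so that $n=2d+\dim_\bR V+2m$ is divisible by $4$. Put
$V_1=\chi^{\oplus d}$ and $U=V_1\oplus V$. In place of unit disks use invariant
convex polytopes, with $D(U)=D(V_1)\times D(V)$ and $S(U)=\partial D(U)$. Then
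$\widetilde Y=S(V_1)\times D(V)$ is a simply connected codimension zero
submanifold of $S(U)$, on which $\Gamma$ acts freely. Let
$Y=\widetilde Y/\Gamma$ and $I=[-1,1]^{2m}$, and set
\[ B=D(U)\times I,\qquad
\Sigma=\partial B=(S(U)\times I)\cup(D(U)\times\partial I). \]

Apply Wall realization to $X=Y\times I$, with a form $\lambda$ of
multisignature $4(\chi+\bar\chi)$. Attach the lifts of the handles to $B$
along $\widetilde Y\times I$. This gives a $\Gamma$-manifold $B'$ with
intersection form $\lambda$. Its boundary $\Sigma'$ is $\Sigma$ with
$\widetilde Y\times I$ replaced by the universal cover of $X'$.

We claim that $\Sigma'$ is equivariantly PL homeomorphic to $\Sigma$. Let
$I_+$ be a codimension one face of $I$, and let $I_-$ be the union of the
other faces. The manifold $X'$ has dimension at least $7$. It is an
$s$-cobordism, relative to the boundary, between the copies of $Y$ times $I_+$
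and $Y$ times the opposite face. So there is a PL homeomorphism
$\Phi\colon Y\times I\to X'$ that is the identity on
$(\partial Y\times I)\cup(Y\times I_-)$.

Lift $\Phi$ to the universal covers so that it is the identity over this
subset. Extend it by the identity to the rest of $S(U)\times I$ and to
$D(U)\times I_-$. In both $\Sigma$ and $\Sigma'$, what remains is the interior
of $D(U)\times I_+$. On the boundary of this convex polytope we have an
equivariant PL self-homeomorphism. Extend it by coning from the center, which
is a fixed point. This proves the claim.

Let $M_0=B'\cup\cone(\Sigma')$. By the claim, the cone is equivariantly PL
homeomorphic to $B$. So $M_0$ is a PL manifold with intersection form
$\lambda$, and the action is linear near the cone point. Every other point
with nontrivial isotropy has the same neighborhood as in $B\cup\cone(\Sigma)$,
which is the linear sphere $S(U\oplus\bR^{2m+1})$. Hence the action is locally
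linear. Nontrivial subgroups have the same fixed sets in $M_0$ as in this
sphere, and $V_1^K=0$ for $K\ne1$.
\end{proof}

\begin{thm}\label{thm:counter}
Let $G$ be any finite group, and let $\fp$ have residual characteristic $2$
and support $H\ne1$.
\begin{enumerate}
\item[(a)] For each $m\ge3$ there is a closed oriented locally linear PL
$G$-manifold $M$, with $M^H$ a union of $2m$-spheres, such that $r\delta(M)$
can split only if the integer $r$ is divisible by $2^{m-2}$.
\item[(b)] If $|C|$ is even, there is such a $G$-manifold, with $M^H$ a union
of $4$-spheres, for which no nonzero multiple of $\delta(M)$ splits.
\end{enumerate}
\end{thm}

\begin{proof}
In each case we choose a cyclic group $\Gamma$ with
$H\subseteq\Gamma\subseteq C$, take $M_0$ from Proposition
\ref{prop:construct}, and put $M=G\times_\Gamma M_0$. Since $H$ is the only
subgroup of $\Gamma$ of its order, $F=N_G(H)\times_\Gamma M_0^H$.

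The manifold $M_0$ is a $\Gamma$-invariant component of $M$. Define
$\varepsilon\colon K_0^\Gamma(F)_\fp\to R(\Gamma)_\fp$ by restricting to
$F\cap M_0$ and taking the index. By (S3), $\varepsilon$ sends the restriction
of $\delta(M)$ to $\Sign(\Gamma,M_0)$. If $r\delta(M)$ splits, then restriction
to $\Gamma$ gives
\begin{equation}\label{eq:test}
4r(\chi+\bar\chi)=\varepsilon\bigl(\kappa\otimes_Z[D_Z]\bigr),
\qquad \kappa\in KK^\Gamma_0(F,Z)_\fp.
\end{equation}

For (a), take $\Gamma=H$ and $V=0$. Then $Z$ is a union of $2m$-spheres with
trivial $H$-action. By \eqref{eq:sphere}, the right side of \eqref{eq:test} is
divisible by $2^m$. Evaluating at $g$, with $\zeta=\chi(g)$, we find
$4r(\zeta+\zeta^{-1})\in2^m\cA_\fP$. Since $\zeta\ne1$ has odd order,
\[ \zeta+\zeta^{-1}=\zeta^{-1}\,\frac{1-\zeta^4}{1-\zeta^2} \]
is a unit of $\cA_\fP$. Thus $4r/2^m\in\cA_\fP\cap\bQ=\bZ_{(2)}$, as required.

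For (b), choose an involution $t\in C$ and let
$\Gamma=\langle gt\rangle=H\times\langle t\rangle$. Take $m=1$, and let
$V=\bC$, with $g$ acting as $1$ and $t$ as $-1$. Then $M_0^H$ is the linear
$4$-sphere $S(V\oplus\bR^3)$, and $Z$ is a smooth $\Gamma$-manifold. Let
$\fr\subset R(\Gamma)$ be the prime ideal of characters vanishing at $gt$.
Every character has congruent values at $gt$ and $g$ modulo $\fP$. So
$\fr\subseteq\fp_\Gamma$, and we may localize \eqref{eq:test} further, at
$\fr$.

We claim that $[D_Z]_\fr=0$. If $t$ preserves a component $aM_0^H$ of $F$,
then $a^{-1}ta$ is an involution in $\Gamma$, and so equals $t$. Hence
$Z^\Gamma$ is a union of $2$-spheres whose normal bundle $\nu$ is the product
bundle with fiber $V$. For this bundle,
$\Lambda^+\nu-\Lambda^-\nu=\pm(\overline V-V)=0$. Theorem \ref{thm:main}(c),
applied to $\Gamma$, $\fr$ and $Z$, proves the claim.

It follows that $4r(\chi+\bar\chi)(gt)=0$. But $\chi(gt)$ has order
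$2|H|\ne4$, so its real part is nonzero. Therefore $r=0$.
\end{proof}

If $H=1$, then $F=M$ and $\delta(M)$ splits trivially. Theorems
\ref{thm:main} and \ref{thm:counter} thus give a complete answer.

\begin{cor}\label{cor:answer}
Fix a finite group $G$ and a prime ideal $\fp$ of $R(G)$. The class
$\delta(M)$ splits for every closed oriented $G$-manifold $M$ if and only if
$p\ne2$ or $H=1$. In the remaining case, every $\delta(M)$ has a nonzero
multiple that splits if and only if $|C_G(H)|$ is odd. Both statements remain
true if only locally linear PL actions are allowed.
\end{cor}

\begin{exm}
Take $G=H=\bZ/3$, $V=0$ and $m=d=3$. We obtain a locally linear PL action on a
connected $12$-manifold, with fixed set $S^6$ and $\Sign(g,M)=-4$. At the
prime over $2$ with support $G$, a splitting would force this number to be
divisible by $8$. At the primes with support $G$ and $p\ne2$, the normal class
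exists. Pairing it with \eqref{eq:sphere} shows that its reduced part is
$\pm\frac12$ times the Bott generator of $\widetilde K^0(S^6)$.
\end{exm}

\section{Comparison with earlier formulas, concluding remarks}\label{sec:end}

Suppose that the action is smooth and that $\nu$ is complex. Write $\nu$
formally as a sum of line bundles $\xi_j$. Theorem \ref{thm:main}(c) becomes
\[ \cE=\prod_j\frac{\xi_j^{-1}-\xi_j}{(1-\xi_j)(1-\xi_j^{-1})}
=\prod_j\frac{\xi_j+1}{\xi_j-1}. \]
This is the class of \cite{Ro}, Proposition 3.8, up to the sign noted in \S4
of that paper. If $\xi_j$ has Chern class $x_j$ and $g$ acts on it by
$e^{i\theta_j}$, the Chern character at $g$ is
$\prod_j\coth\bigl((x_j+i\theta_j)/2\bigr)$, as in \cite{AS3}.

Lemmas \ref{lem:ind} and \ref{lem:loc} apply to any compact invariant subset
of a representation, and Proposition \ref{prop:duality} concerns only $F$. So
the signature class of a Witt $G$-pseudomanifold \cite{BLP} also factors
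uniquely through $[D_F]$ when $p\ne2$, provided that $F$ is a closed
$C$-manifold. No normal non-singularity is needed for this, though we then
have no formula for $\cE$ in terms of Chern classes.

There remains the size of the denominator in Theorem \ref{thm:main}(b). If
$G=H$ and $F=S^{2m}$, then \eqref{eq:sphere} and spin$^c$ Poincar\'e duality
show that $2^m\delta(M)$ always splits. For spheres, the bound $2^{m-2}$ of
Theorem \ref{thm:counter}(a) is thus within a factor of $4$ of the truth. We
have not proved a comparable upper bound for general fixed sets.

\begin{ques}
Suppose that $p=2$ and $|C_G(H)|$ is odd, and that the components of $M^H$
have dimension at most $f$. Does $2^{\lfloor f/2\rfloor}\delta(M)$ always
split?
\end{ques}

\end{document}
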